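\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{\bf Weyl's embedding problem on a prescribed triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every sufficiently fine regular geodesic triangulation of a positively curved sphere
is realized by an embedded polyhedron in $\R^3$ with exactly the same edges and edge lengths.
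No edge is flipped, no triangle is subdivided, and no Delaunay condition is assumed.
The polyhedron need not be convex. It is infinitesimally rigid, it converges with first derivatives
to the smooth isometric embedding, and near that embedding it is singled out by a sign condition at the vertices.
This solves the existence and convergence problem for the wire-frame method of Nollert-Herold.
The proof rests on an interior estimate for a discrete Monge-Amp\`ere equation with non-convex solutions.
We also extend Dehn's rigidity theorem to a class of non-convex star-shaped polyhedra.
\end{abstract}

\section{Introduction}

Weyl's problem asks for an isometric embedding in $\R^3$ of a smooth metric of positive curvature on the $2$-sphere.
It was solved by Nirenberg \cite{Ni} and Pogorelov \cite{Po}.
Its polyhedral counterpart is Alexandrov's theorem \cite{Al}: a sphere glued from Euclidean triangles,
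with positive curvature at the vertices, is isometric to a convex polyhedron.
The edges of that polyhedron are usually not the given ones, and the constructive proof of
Bobenko-Izmestiev \cite{BI} finds them by flipping.
The embedding theorem of Burago-Zalgaller \cite{BZ} needs no curvature condition, but it subdivides and folds the triangles.

Much less is known if the given triangles have to stay flat. The basic problem is the following.
\begin{quote}
Take a fine geodesic triangulation of a positively curved sphere.
Is there a polyhedron in $\R^3$ with these edges and these edge lengths, and can it be chosen to approximate the smooth embedding?
\end{quote}
Nollert-Herold \cite{NH} proposed in 1996 to compute isometric embeddings by solving these length equations.
This is known as the wire-frame method. See \cite{RMAY,CKPS} for related algorithms.
Jasiulek-Korzy\'nski \cite{JK} point out that the equations have many unwanted solutions, which do not approach a smooth surface.
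As far as we know, it had not been proved that a good solution exists, or any solution at all.
The first convergence analysis of a numerical method for Weyl's problem is due to Gao-Hu-Li-Zhang \cite{GHLZ}.
It concerns a high-order finite element scheme, whose surfaces are approximately isometric.
Exact non-convex realizations were established with computer assistance by Doyle-Ellison \cite{DE}
for equilateral triangulations of degree at most $6$ with at most $50$ vertices.
In this paper, we answer the question affirmatively for every smooth metric of positive curvature
and all fine regular triangulations.

Suppose $g$ is a smooth metric of positive Gauss curvature on the sphere.
We identify the sphere with its isometric image $\Sigma\subset\R^3$, a smooth convex surface which we take to enclose the origin.
Suppose $\T=(V,E,F)$ is a simplicial triangulation of $\Sigma$ whose edges are shortest geodesics,
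and denote the length of $\{ij\}\in E$ by $d_{ij}$.

\begin{definition}
A triangulation of $\Sigma$, or of a planar region, is \textbf{$(\rho,h)$-regular} if each triangle has diameter at most $h$,
sides of length at least $\rho h$ and angles at least $\rho$.
\end{definition}

A function $l:E\to(0,+\infty)$ satisfying the strict triangle inequalities turns each face into a Euclidean triangle.
Its \textbf{curvature} $K_i(l)$ at $i\in V$ is $2\pi$ minus the sum of the angles at $i$.
A \textbf{polyhedron} is a map $X:V\to\R^3$, extended linearly over the faces.
It \textbf{realizes} $l$ if $|X_i-X_j|=l_{ij}$ for all $\{ij\}\in E$.
If $X$ is embedded, $\theta_{ij}\in(-\pi,\pi)$ denotes its exterior dihedral angle at $\{ij\}$, taken positive at convex edges.
Borrowing a word from \cite{DE}, we call $X$ \textbf{undented at $i$} if $\sum_j\theta_{ij}>0$,
and \textbf{undented} if this holds at all vertices.
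The inclusion $V\subset\Sigma$ defines the inscribed polyhedron $Y$. For $U:V\to\R^3$ we use the discrete $C^1$ norm
$$\|U\|=\max_{i\in V}|U_i|+h^{-1}\max_{\{ij\}\in E}|U_i-U_j|.$$

\begin{theorem}\label{main}
Suppose $g$ is a smooth metric of positive curvature on the sphere and $\rho>0$.
There exist $h_0,C>0$ such that, for every $(\rho,h)$-regular geodesic triangulation with $h<h_0$,
the lengths $d$ are realized by a polyhedron $X$ with the following properties.
\begin{description}
\item[(a)] $X$ is embedded, undented and infinitesimally rigid.
\item[(b)] $\|X-Y\|\le Ch|\log h|$ and $\max|\theta_{ij}|\le Ch$.
For each $\epsilon>0$, $\max|X_i-Y_i|\le C_\epsilon h^{2-\epsilon}$ with $C_\epsilon$ independent of $\T$ and $h$.
\item[(c)] Any undented polyhedron $X'$ with the same edge lengths and $\|X'-Y\|\le h^{3/4}$ is congruent to $X$.
\end{description}
\end{theorem}

The geodesic lengths need not be known exactly. Theorem \ref{main} is a special case of the following result.

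\begin{theorem}\label{general}
Suppose $\Lambda\ge1$. With constants depending also on $\Lambda$, Theorem \ref{main} holds with $d$ replaced by any $l$ satisfying
\begin{equation}\label{class}
|l_{ij}-d_{ij}|\le\Lambda h^3\ \text{ for all }\{ij\}\in E,\qquad K_i(l)\ge h^2/\Lambda\ \text{ for all }i\in V.
\end{equation}
\end{theorem}

\begin{remark}
The curvature assumptions cannot be dropped. At a vertex of degree $3$, any polyhedron in $\R^3$ has angle sum at most $2\pi$.
So if $g$ has negative curvature somewhere, there are arbitrarily fine regular geodesic triangulations with no realization.
Likewise, for positive curvature, shortening the edges at a vertex of degree $3$ by a large multiple of $h^3$ destroys all realizations.
Note that $h^3$ is also the order of the difference between $d$ and the edge lengths of $Y$.
Hence Theorem \ref{main} does not follow from the smallness of that difference.
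\end{remark}

\begin{remark}
In general $X$ is not convex, and so it is not Alexandrov's polyhedron.
Take two concentric equilateral triangles with parallel sides, cut the three trapezoids between them by diagonals in a cyclic pattern,
and turn the inner triangle slightly (compare \cite{DRS}).
For one direction of turning, a convex piecewise linear function vanishing on the inner triangle has outer values
$w_k\ge0$ with $w_{k+1}\ge qw_k$ cyclically, where $q>1$. Hence it is zero, and this persists under small perturbations.
If $\T$ contains this pattern at scale $h$, then $X$ cannot be convex, because its vertices have positive curvature.
\end{remark}

Since convexity is not available, we need a replacement for Dehn's theorem on the infinitesimal rigidity of convex polyhedra.
Call $X$ \textbf{star-shaped} if radial projection maps it homeomorphically onto the unit sphere.
The face planes then have equations $a\cdot x=1$. The points $a$ belonging to the faces around $i$,
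listed counterclockwise as seen from outside, form a closed polygon in a plane normal to $X_i$ and oriented by $X_i$.
This \textbf{polar polygon} may cross itself.

\begin{theorem}\label{dehn}
Suppose $X$ is a star-shaped polyhedron all of whose polar polygons have positive signed area. Then $X$ is infinitesimally rigid.
\end{theorem}

We prove Theorem \ref{general} by the continuity method.
Locally a polyhedron is the graph of a piecewise linear function, and its curvature at a vertex is
nearly proportional to the signed area enclosed by the gradients around the vertex.
For convex functions this area is the discrete Monge-Amp\`ere operator of Oliker-Prussner \cite{OP}.
On a fixed triangulation the operator is not monotone. It is, however, a Lorentzian quadratic form at each vertex.
This fact goes back to Minkowski's inequality for mixed areas, and Chen-Santangelo \cite{CS} used it to describe origami vertices.
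We show that the Jacobian of the operator is definite on a convex cone of functions that contains non-convex ones.
This leads to estimates down to the scale of a single triangle.

Here is the plan of the paper.
In Section \ref{s2}, we introduce the admissible space and solve a Dirichlet problem in it.
In Section \ref{s3}, we prove that the Jacobian matrix is symmetric and definite.
In Section \ref{s4}, we derive the interior estimates.
In Section \ref{s5}, we prove Theorem \ref{dehn} and the uniqueness statement.
In Section \ref{s6}, we prove Theorems \ref{main} and \ref{general}.
Section \ref{s7} lists some open problems.

\section{The admissible space of piecewise linear functions}\label{s2}

In Sections \ref{s2}--\ref{s4}, $\T$ is a finite simplicial complex of straight triangles in the plane, with vertices $x_i$.
A PL function is a continuous function that is affine on each triangle. It is identified with its values at the vertices.
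Let $J$ be the rotation by $\pi/2$.
If $p$ and $p'$ are the gradients of a PL function $w$ to the right and to the left of an interior edge from $x_i$ to $x_j$, then
$$p'-p=c_{ij}(w)\,J(x_j-x_i)$$
for a number $c_{ij}(w)=c_{ji}(w)$. At an interior vertex $i$, set
$$Q_i(w,u)=\frac12\sum_jc_{ij}(w)(u_j-u_i),\qquad Q_i(w)=Q_i(w,w),\qquad H_i(w)=\sum_jc_{ij}(w)|x_j-x_i|.$$
Since $\det(p,p')=c_{ij}(w)(w_j-w_i)$, we have
\begin{equation}\label{area}
Q_i(w)=\frac12\sum_k\det(p_k,p_{k+1}),
\end{equation}
where the $p_k$ are the gradients of $w$ around $x_i$ in counterclockwise order.
Thus $Q_i(w)$ is the signed area of the polygon of gradients.

Let $\hat w(t)$ be the derivative of $w$ at $x_i$ in the direction $(\cos t,\sin t)$.
Then $\hat w''+\hat w$ is the sum of the point masses $c_{ij}(w)|x_j-x_i|$ at the directions of the edges. Hence
\begin{equation}\label{fourier}
Q_i(w,u)=\frac12\int_0^{2\pi}(\hat w\hat u-\hat w'\hat u')\,dt,\qquad H_i(w)=\int_0^{2\pi}\hat w\,dt.
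\end{equation}
In particular, $Q_i$ is symmetric. Adding affine functions changes neither $Q_i$ nor $H_i$.

\begin{definition}
A PL function $w$ is \textbf{admissible at $i$} if $Q_i(w)>0$ and $H_i(w)>0$.
It is \textbf{admissible} if this holds at every interior vertex.
\end{definition}

\begin{lemma}\label{lorentz}
We have $4\pi Q_i=H_i^2-N_i^2$, where $N_i$ is a Euclidean seminorm vanishing exactly on the functions that are affine on the star of $i$.
Furthermore,
\begin{description}
\item[(a)] The functions admissible at $i$ form a convex cone, on which $\sqrt{Q_i}$ is concave.
Admissibility at $i$ is preserved along any path on which $Q_i>0$.
\item[(b)] If $Q_i(w)>0$ and $Q_i(w,u)=0$, then $Q_i(u)\le0$, with equality only if $u$ is affine on the star of $i$.
\end{description}
\end{lemma}
\begin{proof}
Write $\hat w=a_0+\sum_{k\ge1}(a_k\cos kt+b_k\sin kt)$. By (\ref{fourier}),
$$H_i(w)^2-4\pi Q_i(w)=2\pi^2\sum_{k\ge2}(k^2-1)(a_k^2+b_k^2).$$
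If this vanishes, then $\hat w''+\hat w=a_0$ is a sum of point masses, so it is zero and $w$ is affine on the star.
Admissibility at $i$ means $H_i>N_i$. Now (a) and (b) are the usual properties of timelike vectors,
and follow from the Cauchy-Schwarz inequality for $N_i$.
\end{proof}

\begin{lemma}\label{saddle}
Suppose $\T$ triangulates a convex polygon, $u$ is a PL function vanishing on the boundary, and $Q_i(u)\le0$ at all interior vertices.
Then $u=0$.
\end{lemma}
\begin{proof}
Extend $u$ by zero to the plane. Then (\ref{area}) and (\ref{fourier}) also make sense and agree at boundary vertices.
At such a vertex $\hat u$ is supported in an interval of length at most $\pi$, so $Q_i(u)\le0$ by Wirtinger's inequality.
Each edge contributes opposite terms to (\ref{area}) at its two ends, so the sum of $Q_i(u)$ over all vertices is zero.
Therefore every $Q_i(u)$ is zero.
If $u\ne0$, take an extreme point $x_i$ of the convex hull of its support.
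There $\hat u$ is nonzero and is supported in an interval of length less than $\pi$. This gives $Q_i(u)<0$, a contradiction.
\end{proof}

\begin{theorem}\label{dirichlet}
Suppose $\T$ triangulates a convex polygon. Given boundary values and positive numbers $A_i$ at the interior vertices,
there is a unique admissible $w$ with these boundary values and $Q_i(w)=A_i$.
\end{theorem}
\begin{proof}
We look for a zero of the map $\Phi$ given by $\Phi_i(w)=H_i(w)-\sqrt{N_i(w)^2+4\pi A_i}$,
regarded as a map from the space of interior values to itself.
If $u=w-w'$ vanishes on the boundary, then
$$\max_i|\Phi_i(w)-\Phi_i(w')|\ge\max_i\big(|H_i(u)|-N_i(u)\big)\ge c\max_i|u_i|$$
for some $c>0$. The last inequality follows from Lemma \ref{saddle}, homogeneity and compactness.
So $\Phi$ is continuous, injective and proper. By invariance of domain, it is bijective.
\end{proof}

\section{Jacobian matrix of the signed areas}\label{s3}

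\subsection{Symmetry and consistency}

For PL functions $w,u,\varphi$, set
$$B_w(u,\varphi)=\sum_{\{ij\}}c_{ij}(w)(u_i-u_j)(\varphi_i-\varphi_j),$$
where the sum is over the interior edges. If $\varphi$ vanishes on the boundary, then
\begin{equation}\label{parts}
\sum_i\varphi_iQ_i(w,u)=-\tfrac12B_w(u,\varphi).
\end{equation}
So the Jacobian matrix $(\partial Q_i/\partial w_j)$, indexed by the interior vertices, is the matrix of the symmetric form $-B_w$.

\begin{lemma}\label{symmetry}
$B_w(u,\varphi)$ is symmetric in $w,u,\varphi$ if one of them vanishes on all triangles meeting the boundary.
\end{lemma}
\begin{proof}
In any order of the arguments, the value does not depend on the boundary values of the other two functions.
We may therefore set these to zero. Now use (\ref{parts}) and the symmetry of $Q_i$.
\end{proof}

Denote the PL interpolant of a smooth function $f$ by $f_I$, and set $\cof D^2f=J^T(D^2f)J$.

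\begin{lemma}\label{interpolant}
Suppose $f$ is smooth. If $\varphi$ vanishes on the boundary, or $f$ vanishes on all triangles meeting the boundary, then
\begin{equation}\label{exact}
B_{f_I}(u,\varphi)=\int\cof D^2f\,\nabla u\cdot\nabla\varphi.
\end{equation}
If each triangle has diameter at most $h$ and some angle with sine at least $c>0$, then for $\varphi$ vanishing on the boundary,
\begin{equation}\label{consistency}
\Big|\sum_i\varphi_iQ_i(f_I)-\int\varphi\det D^2f\Big|\le Ch\int|\nabla\varphi|,
\end{equation}
where $C$ depends only on $c$ and $\sup|D^2f|$.
\end{lemma}
\begin{proof}
On a triangle $T$ with outer normal $\nu$, the vectors $a=J\nabla u$ and $b=J\nabla\varphi$ are constant.
As $f-f_I$ vanishes at the vertices, the integral of its gradient over an edge $e$ is normal to $e$. The divergence theorem gives
$$\int_TD^2f(a,b)=\sum_{e\subset\partial T}(a\cdot\nu)(b\cdot\nu)\int_e\partial_\nu(f-f_I).$$
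For $e=\{ij\}$ we have $(a\cdot\nu)(b\cdot\nu)=(u_i-u_j)(\varphi_i-\varphi_j)/|e|^2$.
The two integrals belonging to an interior edge add up to $c_{ij}(f_I)|e|^2$, and boundary edges contribute nothing.
This proves (\ref{exact}).

By (\ref{parts}), (\ref{exact}) and $\operatorname{div}(\cof D^2f\,\nabla f)=2\det D^2f$, the difference in (\ref{consistency}) is
$\frac12\int\cof D^2f\,\nabla(f-f_I)\cdot\nabla\varphi$.
Throughout a triangle, the components of $\nabla(f-f_I)$ in the directions of its edges are $O(h)$.
The angle condition then gives $\nabla(f-f_I)=O(h)$.
\end{proof}

\subsection{Definiteness}

The weights $c_{ij}(w)$ of an admissible function may be negative.
As in the treatment of discrete conformal structures by Xu \cite{Xu},
we show that the Jacobian is nonsingular on a connected parameterized admissible space, and then compute its sign at one point.

\begin{theorem}\label{definite}
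Suppose $\T$ triangulates a convex polygon $\Omega$ and $w$ is admissible.
Then $B_w$ is positive definite on the PL functions vanishing on $\partial\Omega$.
\end{theorem}
\begin{proof}
If $u$ is in the kernel, then $Q_i(w,u)=0$ at all interior vertices by (\ref{parts}).
Lemmas \ref{lorentz}(b) and \ref{saddle} give $u=0$.

Each interior vertex satisfies $\sum_j\mu_{ij}(x_j-x_i)=0$ for some positive, possibly nonsymmetric, weights $\mu_{ij}$.
Keep the boundary vertices fixed and solve this linear system with the weights $(1-t)\mu_{ij}+t$, $t\in[0,1]$.
By Floater's theorem \cite{Fl}, such a convex combination map, if it takes the boundary homeomorphically onto the boundary of a convex region,
is injective provided no interior edge joining two boundary vertices is mapped into that boundary.
These edges do not move here. So we obtain a continuous family of triangulations $\T_t$ of $\Omega$ with $\T_0=\T$.

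The set of pairs $(t,w)$ with $w$ admissible on $\T_t$ is open. Its fibres over $[0,1]$ are convex,
and they are nonempty by Theorem \ref{dirichlet}. Hence it is connected, and the signature of $B_w$ is constant on it.
On $\T_1$ we have $\sum_jJ(x_j-x_i)=0$ at each interior vertex, so there is a PL function $w$ with all $c_{ij}(w)=1$.
Its polygons of gradients are nondegenerate, convex and counterclockwise, so $w$ is admissible.
For this $w$, the form $B_w(u,u)=\sum(u_i-u_j)^2$ is positive definite.
\end{proof}

\section{Interior estimates}\label{s4}

Let $D_R(x)$ be the disc of radius $R$ about $x$, and let $D_R=D_R(0)$. Fix $r,\rho,\Lambda>0$.
Throughout this section, $m$ is a smooth function on $\Omega=[-8r,8r]^2$ with
$$\Lambda^{-1}I\le D^2m\le\Lambda I,\qquad|D^3m|\le\Lambda,$$
and $\T$ is a $(\rho,h)$-regular triangulation that covers $D_{7r}$ and lies in the interior of $\Omega$.
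The constants $c,C>0$ depend only on $r,\rho,\Lambda$, and $h$ is small in terms of these.
We often use the following consequence of (\ref{area}).
If on the star of $i$ the gradients of $w$ and $u$ oscillate by at most $a$ and $b$ respectively, then
\begin{equation}\label{crude}
|Q_i(w,u)|\le Cab.
\end{equation}

\subsection{Oscillation of the gradient}

For a function $u$, let $(\nabla u)_{x,R}$ be the mean of $\nabla u$ over $D_R(x)$, and set
$$e_u(x,R)=\Big(\frac1{\pi R^2}\int_{D_R(x)}|\nabla u-(\nabla u)_{x,R}|^2\Big)^{1/2}.$$

\begin{theorem}\label{interior}
Let $D=D_{kr}$ and $D'=D_{(k-1)r}$ with $2\le k\le6$, and let $h\le\lambda\le h^{1/10}$.
Suppose $w=m_I+u$ is a PL function with $\|\nabla u\|_{L^2(D)}\le\lambda$.
Suppose further that all PL functions $\varphi$ supported in $D$ satisfy $B_w(\varphi,\varphi)\ge0$ and
\begin{equation}\label{weak}
\Big|\sum_i\varphi_iQ_i(w)-\int\varphi\det D^2m\Big|\le\int\big(\Lambda h|\nabla\varphi|+\lambda|\varphi|\big).
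\end{equation}
Then for $x\in D'$, any triangle $T\ni x$ and $h\le R\le r$,
\begin{align}
e_u(x,R)&\le C(h+\lambda R^{9/10}),\label{decay}\\
\big|\nabla u|_T-(\nabla u)_{x,R}\big|&\le C(h|\log h|+\lambda R^{9/10}).\label{pointwise}
\end{align}
Moreover, $\nabla w$ jumps by at most $Ch$ across each edge meeting $D'$.
\end{theorem}
\begin{proof}
We use the compactness method, in the manner of Avellaneda-Lin \cite{AL}.
Since $Q_i(w)-Q_i(m_I)=Q_i(w+m_I,u)$, the formulas (\ref{parts}), (\ref{consistency}) and (\ref{weak}) give
\begin{equation}\label{equation}
|B_{w+m_I}(u,\varphi)|\le C\int\big(h|\nabla\varphi|+\lambda|\varphi|\big).
\end{equation}
The left side is unchanged if an affine function is added to $u$. Write $e(R)=e_u(x,R)$.

\smallskip\noindent\textbf{Claim.}
There are $s\in(0,\frac18)$ and $L\ge\max\{1,1/r\}$, depending only on $r,\rho,\Lambda$, such that $e(sR)\le s^{9/10}e(R)$ whenever
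$$Lh\le R\le1/L\quad\text{and}\quad L(h+\lambda R)\le e(R)\le R\,(h/R)^{1/20}.$$

Fix $s$, to be chosen below, and suppose that there are counterexamples with $L\to\infty$.
In each of them, rescale $D_R(x)$ to $D_1$ and divide $w$ and $m$ by $R^2$. This preserves the $c_{ij}$, and we keep the same letters.
The mesh size is now $\tau=h/R\to0$. Along a subsequence, $D^2m$ tends uniformly to a constant matrix $M$.
We can write
$$w=m_I+\varepsilon v+\text{affine},\qquad\varepsilon=e(R)/R\le\tau^{1/20},$$
where $v$ has mean zero on $D_1$ and $\int_{D_1}|\nabla v|^2=\pi$. By assumption,
\begin{equation}\label{contrary}
\int_{D_s}|\nabla v-p|^2>\pi s^{2+9/5}\quad\text{for all }p\in\R^2,
\end{equation}
and (\ref{equation}) becomes
\begin{equation}\label{scaled}
|B_{w+m_I}(v,\varphi)|\le\frac CL\int\big(|\nabla\varphi|+|\varphi|\big),\qquad B_{w+m_I}=2B_{m_I}+\varepsilon B_v.
\end{equation}
Along a further subsequence, $v\to v_\infty$ weakly in $H^1(D_1)$ and strongly in $L^2(D_1)$.

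Take $\varphi=\chi_I$ with $\chi\in C_c^\infty(D_1)$.
By Lemma \ref{symmetry} and (\ref{exact}), $B_v(v,\chi_I)=B_{\chi_I}(v,v)$ stays bounded.
Hence (\ref{scaled}) gives $\int\cof M\,\nabla v_\infty\cdot\nabla\chi=0$.
So $v_\infty$ is smooth, and its first order Taylor polynomial $P$ at $0$ has bounded coefficients and satisfies
$|v_\infty-P|\le Cs^2$ on $D_{4s}$.

Set $f=v-P$. Choose a smooth $\eta$ supported in $D_{3s}$ with $\eta=1$ on $D_{2s}$ and $|\nabla\eta|\le2/s$.
In the rest of this proof, functions appearing in $B$ are evaluated at the vertices and then interpolated.
The functions $\varphi=\eta^2f$ are bounded in $H^1$. The identity
$$(f_i-f_j)(\eta_i^2f_i-\eta_j^2f_j)=(\eta_if_i-\eta_jf_j)^2-f_if_j(\eta_i-\eta_j)^2$$
turns (\ref{scaled}) into
\begin{equation}\label{cacc}
B_{w+m_I}(\eta f,\eta f)=o(1)+2\sum c_{ij}(m_I)f_if_j(\eta_i-\eta_j)^2+\varepsilon\sum c_{ij}(f)f_if_j(\eta_i-\eta_j)^2.
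\end{equation}
Since $B_w\ge0$, the left side is at least $\Lambda^{-1}\int_{D_s}|\nabla f|^2$.
Since $|c_{ij}(m_I)|\le C$, the first sum is at most $Cs^{-2}\int_{D_{4s}}f^2\le Cs^4+o(1)$.

For the last sum, put $\psi_i=f_i^2$ and use $f_if_j=\frac12(\psi_i+\psi_j)-\frac12(f_i-f_j)^2$. The sum equals
$$B_f(\eta,\eta\psi)-\tfrac12B_f(\eta^2,\psi)-\tfrac12\sum c_{ij}(f)(f_i-f_j)^2(\eta_i-\eta_j)^2.$$
By Lemma \ref{symmetry}, the first two terms are $B_\eta(f,\eta\psi)-\frac12B_{\eta^2}(f,\psi)$.
By (\ref{exact}) and the $H^1$ bound on $f$, they are bounded by $C_s\sup_{D_{1/2}}|f|$.
The function $f$ is bounded in $L^{80}$ by the Sobolev inequality, and is affine on triangles of area at least $c\tau^2$.
So this supremum is at most $C\tau^{-1/40}$.
In the third term, the $H^1$ bound gives $|c_{ij}(f)|\le C\tau^{-2}$ and $\sum(f_i-f_j)^2\le C$ over the relevant edges,
while $(\eta_i-\eta_j)^2\le C_s\tau^2$. So the third term is bounded.
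As $\varepsilon\le\tau^{1/20}$, the last term of (\ref{cacc}) tends to zero.

We conclude that $\limsup\int_{D_s}|\nabla v-\nabla P|^2\le C_0s^4$, with $C_0$ independent of $s$.
This contradicts (\ref{contrary}) if $C_0s^{1/5}<\pi$. The claim is proved.

\smallskip
If $e(R)<L(h+\lambda R)$, we use the trivial bound $e(sR)\le e(R)/s$ instead. Hence
\begin{equation}\label{step}
e(sR)\le\max\{s^{9/10}e(R),\ s^{-1}L(h+\lambda R)\}
\end{equation}
whenever $Lh\le R\le1/L$ and $e(R)\le R(h/R)^{1/20}$.
Choose $C_1\ge2Ls^{-2}$ so large that the inequality
$$e(R)\le C_1\max\{h,\lambda R^{9/10}\}$$
holds for $R=1/L$. This is possible because $\|\nabla u\|_{L^2(D)}\le\lambda$.
For $R\ge h$ the inequality implies $e(R)\le C_1R(h/R)^{1/10}$.
So by (\ref{step}) it passes from $R$ to $sR$ as long as $R\ge C_1^{20}h$.
Together with $e(R')\le(R/R')e(R)$ for $R'\le R$, and the $L^2$ bound for $R\ge1/L$, this proves (\ref{decay}).

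In particular $e(h)\le Ch$. Each triangle containing $x$ fills a definite fraction of $D_h(x)$,
so on it $\nabla u$ is within $Ch$ of $(\nabla u)_{x,h}$. This bounds the jumps of $\nabla u$, and those of $\nabla m_I$ are $O(h)$.
Summing (\ref{decay}) over dyadic radii between $h$ and $R$ gives (\ref{pointwise}).
\end{proof}

\subsection{Local solutions}

The results of Sections \ref{s2} and \ref{s3} require a convex boundary, so we first extend the triangulation.

\begin{lemma}\label{local}
There is a triangulation $\T'$ of $\Omega$ containing all triangles of $\T$ that meet $D_{6r}$,
and an admissible function $w'=m_I+u'$ on $\T'$, with the following properties in $D_{5r}$:
$$Q_i(w')\ge ch^2,\qquad|u'|+|\nabla u'|\le Ch|\log h|,\qquad e_{u'}(x,R)\le Ch\quad(h\le R\le r),$$
and the jumps of $\nabla w'$ are at most $Ch$.
\end{lemma}
\begin{proof}
Let $P$ be the union of the triangles of $\T$.
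Every planar straight line graph has a conforming triangulation by non-obtuse triangles, if new vertices are allowed \cite{Bi}.
Triangulate the closure of $\Omega\setminus P$ in this way, and subdivide at midpoints until all diameters are at most $h$.
This adds vertices on $\partial P$. In each triangle of $\T$ with an edge in $\partial P$, join the barycenter to all vertices on its boundary.
Each triangle so created has sides at most $h$ and height at least $ch$ from the barycenter.
Hence every triangle of the resulting triangulation $\T'$ has an angle with sine at least $c$, and (\ref{consistency}) applies.

By Theorem \ref{dirichlet}, there is an admissible $w'$ equal to $m_I$ on $\partial\Omega$ with
$\sum\varphi_iQ_i(w')=\int\varphi\det D^2m$ for all PL functions $\varphi$ vanishing on $\partial\Omega$.
By Theorem \ref{definite}, (\ref{parts}) and Lemma \ref{interpolant},
$$\Lambda^{-1}\int|\nabla u'|^2\le B_{w'+m_I}(u',u')\le Ch\int|\nabla u'|.$$
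So $\|u'\|_{H^1(\Omega)}\le Ch$. Now apply Theorem \ref{interior} with $k=6$ and $\lambda=Ch$.
\end{proof}

The first consequence verifies the positivity assumption in Theorem \ref{interior}.

\begin{corollary}\label{localpositive}
Suppose $w$ is a PL function on $\T$ which, in $D_{5r}$, is admissible with $Q_i(w)\ge h^2/\Lambda$ and satisfies
$|w-m_I|+|\nabla(w-m_I)|\le\Lambda h^{3/4}$.
Then $B_w(\varphi,\varphi)\ge0$ for all PL functions $\varphi$ supported in $D_{2r}$.
\end{corollary}
\begin{proof}
Take a smooth $\eta$ with values in $[0,1]$, supported in $D_{4r}$ and equal to $1$ on $D_{3r}$.
Put $f=w-w'$ and define $w''$ on $\T'$ by $w''_j=w'_j+\eta_jf_j$.
On a star with center $i$ that meets the support of $\eta$,
$$w''_j=\eta_iw_j+(1-\eta_i)w'_j+f_i\nabla\eta(x_i)\cdot(x_j-x_i)+O(h^{11/4}).$$
By Lemma \ref{lorentz}(a), $\eta_iw+(1-\eta_i)w'$ is admissible at $i$ with $Q_i\ge ch^2$. Its gradient oscillates by $O(h^{3/4})$.
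The next term is affine, and the error has gradient $O(h^{7/4})$.
By (\ref{crude}), adding any fraction of the error changes $Q_i$ by $O(h^{5/2})$. So $w''$ is admissible at $i$.
On all other stars $w''=w'$. Theorem \ref{definite} therefore applies to $w''$, which equals $w$ near $D_{2r}$.
\end{proof}

The interpolant $m_I$ need not be admissible. The second consequence is that it can be corrected at the scale of the mesh.

\begin{corollary}\label{corrector}
There are numbers $b_j$ at the vertices in $D_{4r}$, with $|b_j|\le Ch^2$, such that at each vertex $i$ in $D_{3r}$
the function $m_I+b$ is admissible and $Q_i(m_I+b)\ge ch^2$.
\end{corollary}
\begin{proof}
Let $f$ be the convolution of $u'$ with a radial mollifier of radius $Lh$, where $L$ is a large constant.
Then $|D^2f(x)|\le Ce_{u'}(x,Lh)/(Lh)\le C/L$ on $D_{4r}$.
On a star, the gradients of $w'$ and $f_I$ therefore oscillate by at most $Ch$ and $Ch/L$ respectively.
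By (\ref{crude}), $Q_i(w'-tf_I)\ge(c-C/L)h^2$ for $t\in[0,1]$. Fix $L$ so that this is at least $ch^2/2$.
Then $w'-f_I=m_I+b$ is admissible at $i$, where $b=u'-f_I$.
By the bound on the jumps, $u'$ is within $Ch^2$ of an affine function on $D_{Lh}(x_j)$.
The mollifier reproduces affine functions, so $|b_j|\le Ch^2$.
\end{proof}

\section{Rigidity of non-convex polyhedra}\label{s5}

For a unit vector $\xi$, write the points of $\R^3$ as $x-z\xi$ with $x\in\xi^\perp$, and orient $\xi^\perp$ by $Jx=\xi\times x$.
Suppose the star of $i$ in $X$ is the graph of a PL function $z(x)$, with $\xi$ pointing to the outer side. Then we set
$$Q_i^\xi(X)=Q_i(z),\qquad H_i^\xi(X)=H_i(z).$$
A face on which $\nabla z=p$ has outer unit normal $(p+\xi)/\sqrt{1+|p|^2}$.

\subsection{Star-shaped polyhedra}

The argument is a discrete form of Blaschke's proof of the infinitesimal rigidity of ovaloids.
See \cite{Sc,Iz} for such arguments in the convex case, and \cite{BI} for the role of the areas of the polar faces.

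\begin{proof}[Proof of Theorem \ref{dehn}]
Let $W$ be an infinitesimal deformation preserving the edge lengths.
On each face $T$ it is an infinitesimal rigid motion, with angular velocity $\omega_T$.
Fix $i$ and put $\xi=X_i/|X_i|$. The star of $i$ is the graph of a function $z$,
and the polar polygon has vertices $(p_k+\xi)/|X_i|$. Hence $Q_i(z)>0$.

Let $\omega_k$ be the angular velocities around $i$, and let $\{ij_k\}$ be the edge between the $k$-th face and the next one. Then
$$\omega_{k+1}-\omega_k=t_k(X_{j_k}-X_i)$$
for some numbers $t_k$. The PL function $u^i=-\xi\cdot W$ on the projected star has gradients $-\xi\times\omega_k$,
so $c_{ij_k}(u^i)=-t_k$. The $\xi$-component of the relation $\sum_kt_k(X_{j_k}-X_i)=0$ says that $Q_i(u^i,z)=0$.
By Lemma \ref{lorentz}(b), $Q_i(u^i)\le0$.

By (\ref{area}), $2|X_i|Q_i(u^i)=\sum_k\det(X_i,\omega_k,\omega_{k+1})$.
In the sum of these expressions over $i$, an edge $\{ij\}$ between faces $T,T'$ contributes $\pm\det(X_i-X_j,\omega_T,\omega_{T'})$.
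This is zero, because $\omega_T-\omega_{T'}$ is parallel to the edge.
Therefore all $Q_i(u^i)$ vanish. By Lemma \ref{lorentz}(b), each $u^i$ is affine. So all $t_k$ vanish and $W$ is trivial.
\end{proof}

\subsection{Polyhedra close to the smooth surface}

We return to a $(\rho,h)$-regular geodesic triangulation of $\Sigma$.
From now on, constants depend only on $g,\rho,\Lambda$ and the fixed position of $\Sigma$, and $h$ is small in terms of these.
Let $n$ be the outer unit normal of $\Sigma$, and let $n_i$ be its value at $i\in V$.
We call $X$ \textbf{close} if $\|X-Y\|\le h^{3/4}$, and we set
$$\sigma=\sigma(X)=h+\|X-Y\|\le2h^{3/4}.$$
We write $K_i(X)$ for the curvature of the edge lengths of $X$.

The edges of $Y$ have lengths $d_{ij}+O(h^3)$ and make angles $O(h)$ with the corresponding geodesics.
Its faces lie within $O(h^2)$ of $\Sigma$, and their normals are within $O(h)$ of $n$.
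So the nearest point projection $Y\to\Sigma$ is a local homeomorphism, hence a homeomorphism. Its inverse $\Pi$ satisfies
$$|\Pi-\mathrm{id}|\le Ch^2,\qquad|d(\Pi-\mathrm{id})|\le Ch.$$
A close polyhedron is thus the image of $\Sigma$ under a map that differs from the identity by $O(\sigma)$ in the Lipschitz norm.
In particular, it is embedded and star-shaped.

Fix $c_0\in(0,\frac12)$ with $x\cdot n(x)\ge2c_0|x|$ on $\Sigma$.
If $\xi\cdot n_i\ge c_0$, the star of $i$ in a close polyhedron is a graph over a regular star in $\xi^\perp$.
Here and below, projection changes $\rho$ and $h$ by bounded factors, which we suppress.
Let $\zeta_i(X)$ be the PL function with values $-n_i\cdot X_j$ on the projection to $n_i^\perp$ of the star of $i$ \emph{in $Y$}.
Its domain does not depend on $X$, and it is linear in $X$.
The next two lemmas involve only the star of $i$.

\begin{lemma}\label{curvature}
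Suppose $X$ is close and $\xi\cdot n_i\ge c_0$. Let $\beta=\max_j|\theta_{ij}|=O(\sigma)$,
and let $p$ be the gradient of $z$ on any face at $i$.
\begin{description}
\item[(a)] $Q_i^\xi(X)=(1+|p|^2)^{3/2}K_i(X)+O(\beta^3)$.
\item[(b)] $Q_i(\zeta_i(X))=K_i(X)+O(\sigma^3)$ and $H_i(\zeta_i(X))=\sum_j\theta_{ij}+O(\sigma^2)$.
\item[(c)] If $K_i(X)\ge ch^2$, then $\sum_j\theta_{ij}$, $H_i(\zeta_i(X))$ and $H_i^\xi(X)$ are nonzero and have the same sign.
\end{description}
\end{lemma}
\begin{proof}
(a) Join the normals of consecutive faces at $i$ by short arcs on the unit sphere.
Parallel transport along such an arc is the rotation about the common edge, which is also the parallel transport in $X$.
So the signed area of this spherical polygon equals $K_i(X)$ modulo $2\pi$. Both numbers are small, so they are equal.
The map $p\mapsto(p+\xi)/\sqrt{1+|p|^2}$ takes the polygon of gradients to the spherical polygon and has Jacobian $(1+|p|^2)^{-3/2}$.
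The winding number of the polygon is bounded and is supported in a set of diameter $O(\beta)$. This gives (a).

(b) For $\xi=n_i$ the gradients of $z$ are $O(\sigma)$.
So $Q_i(z)=K_i(X)+O(\sigma^3)$ and $\theta_{ij}=c_{ij}(z)|x_j-x_i|+O(\sigma^3)$.
The projected stars of $X$ and $Y$ differ by a piecewise affine map with differential $I+O(\sigma)$.
Hence the gradients of $z$ and $\zeta_i(X)$ differ by $O(\sigma^2)$, and (b) follows.

(c) As $\sigma^3=O(h^{9/4})$, all the values of $Q_i$ in (a) and (b) are at least $ch^2/2$.
By $H_i^2\ge4\pi Q_i$, the corresponding values of $|H_i|$ are at least $\sqrt c\,h$, which is much larger than $\sigma^2$.
This proves the statement for $\xi=n_i$. The general case follows by continuity in $\xi$.
\end{proof}

\begin{lemma}\label{average}
Suppose $X$ and finitely many polyhedra $X^a$ are close, and each $X^a$ is undented at $i$ with $K_i(X^a)\ge ch^2$.
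If $\zeta_i(X)$ differs by $O(h^3)$ from a convex combination of the $\zeta_i(X^a)$, then $X$ is undented at $i$ and $K_i(X)\ge ch^2/2$.
\end{lemma}
\begin{proof}
By Lemma \ref{curvature}, each $\zeta_i(X^a)$ is admissible at $i$ with $Q_i\ge(c-o(1))h^2$.
By Lemma \ref{lorentz}(a) and (\ref{crude}), the same holds for $\zeta_i(X)$. Apply Lemma \ref{curvature} again.
\end{proof}

\begin{proposition}\label{unique}
A close polyhedron with all $K_i\ge ch^2$ is infinitesimally rigid.
Two such polyhedra that are undented and have the same edge lengths are congruent.
\end{proposition}
\begin{proof}
The first statement follows from Theorem \ref{dehn} and Lemma \ref{curvature}(a) with $\xi=X_i/|X_i|$.
For the second, we use the classical averaging argument. Given $X$ and $X'$, set $\bar X=(X+X')/2$ and $W=(X-X')/2$.
By Lemma \ref{average} and the first statement, $\bar X$ is infinitesimally rigid.
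Equality of the edge lengths gives $(\bar X_i-\bar X_j)\cdot(W_i-W_j)=0$.
So $W=A\bar X+b$ with $A$ skew-symmetric. Then $X=(I+A)(I-A)^{-1}(X'+b)+b$, and $(I+A)(I-A)^{-1}$ is a rotation.
\end{proof}

\section{Existence and convergence of the realizations}\label{s6}

\subsection{A priori estimates}

We call $X=Y+U$ \textbf{centered} if $\sum_iU_i\cdot Z(Y_i)=0$ for all infinitesimal rigid motions $Z$ of $\R^3$.
We need the following form of Korn's inequality, which is standard in the theory of elliptic shells.
The superscript $\top$ denotes the part tangent to $\Sigma$.

\begin{lemma}\label{korn}
For $1<p<\infty$ and $W\in W^{1,p}(\Sigma,\R^3)$, there is an infinitesimal rigid motion $Z$ with
$$\|W-Z\|_{L^p}+\|(dW-dZ)^\top\|_{L^p}\le C_p\|\sym(dW)^\top\|_{L^p}.$$
\end{lemma}
\begin{proof}
We have $(dW)^\top=\nabla W^\top+(W\cdot n)S$, where the shape operator $S=dn$ is positive definite.
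Consider the operator $W^\top\mapsto\sym\nabla W^\top$ modulo multiples of $S$, which acts between bundles of rank two.
It is elliptic, because the symmetric product of two nonzero vectors is nonzero and not definite.
Its kernel consists of the tangential parts of smooth infinitesimal bendings of $\Sigma$.
By Blaschke's theorem, every such bending of a closed surface of positive curvature is an infinitesimal rigid motion (see \cite{HH}).
The $L^p$ estimate for elliptic operators therefore bounds $(W-Z)^\top$ in $W^{1,p}$ for some $Z$.
The first formula then bounds $(W-Z)\cdot n$ in $L^p$.
\end{proof}

Fix $r>0$ so small that the following holds around each point of $\Sigma$, with $\xi$ the normal there and $x$ measured from that point:
$\Sigma$ is the graph of a function $m$ over a neighborhood of $[-8r,8r]^2$, and $\xi\cdot n\ge\frac12$ on this graph.
We call this a \textbf{chart}. The functions $m$ satisfy the assumptions of Section \ref{s4} uniformly.
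In a chart, a close polyhedron is the graph of a PL function on a regular triangulation covering $D_{7r}$.

\begin{proposition}\label{apriori}
Suppose $l$ satisfies (\ref{class}) and $X$ is a close, centered and undented realization of $l$.
Then $X$ satisfies the estimates in Theorem \ref{main}(b).
\end{proposition}
\begin{proof}
Put $U=X-Y$, $\delta=\max|U_i|$ and $\beta=\max|\theta_{ij}|$.

\smallskip\noindent\textbf{Step 1: the normals.}
For a vertex $i$ of a face $T$, let $\gamma_{iT}$ be the angle of the geodesic triangle minus the angle of the Euclidean triangle with sides $l$.
By (\ref{class}) and the Gauss-Bonnet formula,
\begin{equation}\label{gamma}
|\gamma_{iT}|\le Ch^2,\qquad\sum_{T\ni i}\gamma_{iT}=K_i(l),\qquad\sum_{i\in T}\gamma_{iT}=\int_TK_g\,dA,
\end{equation}
where $K_g$ is the Gauss curvature of $g$.
In a chart, let $X$ be the graph of $z=m_I+u$. The interpolant is taken on the projected triangulation of $X$ itself.
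Then $|u|\le C\delta$ and $|\nabla u|\le C\sigma$.
With $G=(1+|\nabla m|^2)^{1/2}$, Lemma \ref{curvature}(a) gives
$$Q_i(z)=G(x_i)^3\sum_{T\ni i}\gamma_{iT}+O(\sigma h^2+\beta^3).$$
Multiply by $\varphi_i$, sum over $i$, and collect the terms triangle by triangle.
Replacing $G(x_i)^3\varphi_i$ by the mean of $G^3\varphi$ over the projected triangle costs at most $Ch\int(|\nabla\varphi|+|\varphi|)$ in total.
The area of a geodesic triangle is $G+O(\sigma)$ times the area of the projected face of $X$,
and on it $K_g=G^{-4}\det D^2m+O(\sigma)$. So by (\ref{gamma}), $z$ satisfies (\ref{weak}), for a suitable constant in place of $\Lambda$, with
$$\lambda=C(\sigma+\beta^3h^{-2})\le Ch^{1/4}.$$
By Lemma \ref{curvature}, $z$ is admissible with $Q_i(z)\ge ch^2$.
So by Corollary \ref{localpositive}, Theorem \ref{interior} applies with $k=2$.
Its bound on the jumps, used in all charts, gives $\beta\le Ch$.
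We may therefore apply it once more with $\lambda=C\sigma$.
As $|(\nabla u)_{x,R}|\le C\delta/R$ by the divergence theorem, (\ref{pointwise}) gives
\begin{equation}\label{normal}
\sup_{D_r}|\nabla u|\le C\big(h|\log h|+\sigma R^{9/10}+\delta/R\big),\qquad h\le R\le r.
\end{equation}

\noindent\textbf{Step 2: the positions.}
Extend $U$ linearly over the faces of $Y$. For the edge vector $a=Y_j-Y_i$ we have
$$2a\cdot dU(a)+|dU(a)|^2=l_{ij}^2-|a|^2=O(h^4).$$
By regularity of the triangles, $|a\cdot dU(a)|\le C\sigma^2|a|^2$ for all $a$ tangent to a face.
Hence $W=U\circ\Pi$ satisfies $|\sym(dW)^\top|\le C\sigma^2$.
Take $Z$ from Lemma \ref{korn} with $p\ge2$, and let $|Z|$ be its size in a fixed norm. Since $X$ is centered,
$$c|Z|^2\le h^2\sum_i|Z(Y_i)|^2\le h^2\sum_i|U_i-Z(Y_i)|^2\le C\|W-Z\circ\Pi\|_{L^2}^2\le C_p(\sigma^2+h^2|Z|)^2.$$
The constant multiplying $h^2|Z|$ can be taken independent of $p$, so $|Z|\le C_p\sigma^2$.
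Thus $W$ and $(dW)^\top$ are bounded by $C_p\sigma^2$ in $L^p$.
Let $P_T$ be the orthogonal projection onto the direction plane of a face $T$ of $Y$.
The constant map $P_TdU|_T$ agrees with $(dW)^\top$ up to $O(h\sigma)$.
Since $U$ is affine on faces of area at least $ch^2$, we obtain
\begin{equation}\label{tangent}
\delta+\max_T\big|P_TdU|_T\big|\le C_ph^{-2/p}\sigma^2.
\end{equation}

\noindent\textbf{Step 3: conclusion.}
Let $\nu_X$ and $\nu_Y$ be the normals of corresponding faces of $X$ and $Y$.
For $a$ tangent to the face of $Y$ we have $\nu_X\cdot(a+dU(a))=0$, so $|\nu_Y\cdot dU(a)|\le C|\nu_X-\nu_Y||a|$.
In a chart centered at a vertex of the face, $|\nu_X-\nu_Y|\le C(|\nabla u|+\delta+h)$.
Combining this with (\ref{normal}), and with (\ref{tangent}) for $p=4$, gives
$$\sigma\le C\big(h|\log h|+\sigma R^{9/10}+R^{-1}h^{-1/2}\sigma^2\big).$$
Fix $R$ with $CR^{9/10}\le\frac13$. Since $h^{-1/2}\sigma\le2h^{1/4}$, the last term can also be absorbed for small $h$.
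Therefore $\sigma\le Ch|\log h|$. Finally, (\ref{tangent}) with large $p$ gives $\delta\le C_\epsilon h^{2-\epsilon}$.
\end{proof}

\subsection{The continuity method}

The inscribed polyhedron $Y$ may have vertices of negative curvature, so we need another starting point.

\begin{proposition}\label{start}
There is a centered undented polyhedron $X^0$ with $\|X^0-Y\|\le Ch$ whose edge lengths satisfy (\ref{class})
with a constant $\Lambda_0$ independent of $\T$ and $h$.
\end{proposition}
\begin{proof}
Choose finitely many charts, with directions $\xi_a$, and a smooth partition of unity $\chi_a$ on $\Sigma$ supported over their discs $D_r$.
Apply Corollary \ref{corrector} to the projection of $Y$ in each chart, and set $X^a_j=Y_j-b^a_j\xi_a$.
By Lemma \ref{curvature}, $X^a$ is undented with $K_i(X^a)\ge ch^2$ at the vertices over $D_{2r}$. Define
$$X^0_j=Y_j+t_jn_j,\qquad t_j=\sum_a\chi_a(Y_j)\,n_j\cdot(X^a_j-Y_j)=O(h^2).$$
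On a star, $n$ and $\chi_a$ vary by $O(h)$. Hence $\zeta_i(X^0)=\sum_a\chi_a(Y_i)\zeta_i(X^a)+O(h^3)$.
By Lemma \ref{average}, $X^0$ is undented and $K_i(X^0)\ge ch^2/2$.
As $n_i\cdot(Y_j-Y_i)=O(h^2)$, the squared edge lengths of $X^0$ and $Y$ differ by $O(h^4)$. This gives (\ref{class}).

Finally, move $X^0$ by the orientation preserving rigid motion that minimizes $\sum|X^0_i-Y_i|^2$. The result is centered.
This motion displaces the vertices by $O(h^2)$ in the quadratic mean, so it is within $O(h^2)$ of the identity.
Hence the bound $\|X^0-Y\|\le Ch$ persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $l^0$ be the edge lengths of $X^0$, and set $l^t=(1-t)l^0+tl$.
The angles are smooth functions of $l^t/h$, which varies by $O(h^2)$. So
$$K_i(l^t)=(1-t)K_i(l^0)+tK_i(l)+O(h^4).$$
Hence all $l^t$ with $t\in[0,1]$ satisfy (\ref{class}) with the constant $2\max\{\Lambda,\Lambda_0\}$.
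Let $\mathcal I$ be the set of $t\in[0,1]$ for which $l^t$ has a close, centered and undented realization.
By Proposition \ref{start}, $0\in\mathcal I$.

The close centered polyhedra form a compact set, and by Lemma \ref{curvature}(c) a limit of undented realizations is undented.
So $\mathcal I$ is closed.

Let $t\in\mathcal I$, with realization $X$.
The centered polyhedra form an affine space of dimension $3|V|-6=|E|$. Consider the edge length map on this space.
By Proposition \ref{unique}, a vector in the kernel of its differential at $X$ has the form $(Z(X_i))_{i\in V}$
for an infinitesimal rigid motion $Z$. It satisfies $\sum Z(X_i)\cdot Z(Y_i)=0$, which forces $Z=0$ because $X$ is close.
By the inverse function theorem, the lengths $l^{t'}$ with $t'$ near $t$ have centered realizations near $X$.
These are undented. They are also close, since $\|X-Y\|\le Ch|\log h|<h^{3/4}$ by Proposition \ref{apriori}.
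So $\mathcal I$ is open.

Therefore $1\in\mathcal I$. The properties (a), (b) and (c) follow from Propositions \ref{unique} and \ref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa>0$ be the minimum of $K_g$. By Toponogov's theorem, each angle of a geodesic triangle is at least
the corresponding angle of the triangle with the same sides on the sphere of curvature $\kappa$.
By Legendre's theorem, the latter exceeds the Euclidean angle by $\kappa A/3+O(h^4)$, where $A\ge ch^2$ is the Euclidean area.
Hence $K_i(d)\ge ch^2$, and Theorem \ref{general} applies to $l=d$.
\end{proof}

\section{Open problems}\label{s7}

\subsection{Global uniqueness}

The uniqueness in Theorem \ref{main}(c) is local. Our proof needs the cubic error in Lemma \ref{curvature} to be smaller than the curvature.
For equilateral triangulations of degree at most $6$, global uniqueness of undented realizations is conjectured in \cite{DE}.

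\begin{question}
For small $h$, is $X$ the only embedded undented realization of $d$ up to congruence?
\end{question}

\subsection{More general triangulations and metrics}

We used that all triangles have comparable size, and that the Gauss curvature has a positive lower bound.

\begin{question}
Does the existence statement of Theorem \ref{main} hold for fine triangulations with angles bounded below but triangles of very different sizes?
Does it hold for metrics of nonnegative curvature? Can the factor $|\log h|$ in Theorem \ref{main}(b) be removed?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{Al} A. D. Alexandrov, \emph{Convex polyhedra}, Springer, 2005.

\bibitem{AL} M. Avellaneda, F.-H. Lin, \emph{Compactness methods in the theory of homogenization},
Comm. Pure Appl. Math. 40 (1987).

\bibitem{Bi} C. J. Bishop, \emph{Nonobtuse triangulations of PSLGs}, Discrete Comput. Geom. 56 (2016).

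\bibitem{BI} A. I. Bobenko, I. Izmestiev, \emph{Alexandrov's theorem, weighted Delaunay triangulations, and mixed volumes},
Ann. Inst. Fourier 58 (2008).

\bibitem{BZ} Yu. D. Burago, V. A. Zalgaller,
\emph{Isometric piecewise linear immersions of two-dimensional manifolds with polyhedral metrics into $\R^3$},
St. Petersburg Math. J. 7 (1996).

\bibitem{CS} B. G. Chen, C. D. Santangelo, \emph{Branches of triangulated origami near the unfolded state},
Phys. Rev. X 8 (2018).

\bibitem{CKPS} A. Chern, F. Kn\"oppel, U. Pinkall, P. Schr\"oder, \emph{Shape from metric}, ACM Trans. Graph. 37 (2018).

\bibitem{DRS} J. A. De Loera, J. Rambau, F. Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem{DE} P. Doyle, M. Ellison, \emph{Neoplatonic solids}, arXiv:2607.26363.

\bibitem{Fl} M. S. Floater, \emph{One-to-one piecewise linear mappings over triangulations}, Math. Comp. 72 (2003).

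\bibitem{GHLZ} G. Gao, K. Hu, B. Li, G. Zhang,
\emph{Finite element methods for isometric embedding of Riemannian manifolds}, arXiv:2602.18722.

\bibitem{HH} Q. Han, J.-X. Hong, \emph{Isometric embedding of Riemannian manifolds in Euclidean spaces}, Amer. Math. Soc., 2006.

\bibitem{Iz} I. Izmestiev,
\emph{Infinitesimal rigidity of convex surfaces through the second derivative of the Hilbert-Einstein functional I: Polyhedral case},
arXiv:1105.5066.

\bibitem{JK} M. Jasiulek, M. Korzy\'nski,
\emph{Isometric embeddings of 2-spheres by embedding flow for applications in numerical relativity}, arXiv:1111.6523.

\bibitem{Ni} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large},
Comm. Pure Appl. Math. 6 (1953).

\bibitem{NH} H.-P. Nollert, H. Herold, \emph{Visualization in curved spacetimes II: Visualization of surfaces via embedding},
in: Relativity and Scientific Computing, Springer, 1996.

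\bibitem{OP} V. I. Oliker, L. D. Prussner,
\emph{On the numerical solution of the equation $z_{xx}z_{yy}-z_{xy}^2=f$ and its discretizations, I}, Numer. Math. 54 (1988).

\bibitem{Po} A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Amer. Math. Soc., 1973.

\bibitem{RMAY} S. Ray, W. A. Miller, P. M. Alsing, S.-T. Yau,
\emph{Adiabatic isometric mapping algorithm for embedding 2-surfaces in Euclidean 3-space}, Class. Quantum Grav. 32 (2015).

\bibitem{Sc} J.-M. Schlenker, \emph{Small deformations of polygons}, arXiv:math/0410058.

\bibitem{Xu} X. Xu, \emph{A new class of discrete conformal structures on surfaces with boundary}, arXiv:2110.08474.

\end{thebibliography}

\end{document}
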